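\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Globally $F$-split type in numerical dimension one]{Pairs of globally $F$-split type with anti-canonical divisor of numerical dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

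\begin{document}

\begin{abstract}
We show, in every dimension, that a projective pair of dense globally sharply $F$-split type is of Calabi--Yau type if its anti-log canonical divisor is nef of numerical dimension at most one. The proof rests on an effective tameness theorem for multiple fibers of globally $F$-split varieties.
\end{abstract}

\maketitle

\section{Introduction}

A Frobenius splitting of a normal projective variety in characteristic $p$ determines a boundary divisor which makes the variety a log canonical Calabi--Yau pair \cite{SS}. The denominators of this boundary may grow with $p$. So when a variety $X$ in characteristic zero is of dense globally $F$-split type, the boundaries on its reductions need not come from a boundary on $X$. Schwede and Smith \cite[Question 7.1]{SS} asked whether $X$ is nevertheless of Calabi--Yau type, and likewise whether globally $F$-regular type implies Fano type.

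Both questions have positive answers for Mori dream spaces \cite{GOST} and, by Gongyo and Takagi \cite{GT}, for surfaces. For globally $F$-regular surfaces see also \cite{Ok} and \cite{HP}. Later work has concentrated on the $F$-regular question. Cascini, Kawakami and Takagi \cite{CKT} answered it for smooth threefolds with nef anti-canonical divisor, and there are results under flatness or $F$-signature hypotheses in \cite{Ki} and \cite{AA}.

Most of the work in \cite{GT} goes into one case of the $F$-split question. After taking a Zariski decomposition, one has a pair whose anti-log canonical divisor is nef of numerical dimension one but not semi-ample. Such a pair need not be of Calabi--Yau type, and the results on Mori dream spaces do not apply to it. Gongyo and Takagi treat this case using the classification of surfaces and Kodaira's list of singular elliptic fibers. We settle it in all dimensions, for arbitrary boundaries and singularities.

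\begin{thm}[=Theorem \ref{main}]\label{intro1}
Let $(X,B)$ be a projective pair over an algebraically closed field of characteristic zero. Assume that $-(K_X+B)$ is nef of numerical dimension at most one. If $(X,B)$ is of dense globally sharply $F$-split type, then it is of Calabi--Yau type.
\end{thm}

The proof shows that a splitting of one sufficiently general reduction is enough. In each dimension greater than one, the splitting hypothesis cannot be dropped and the conclusion cannot be improved to semi-ampleness (Remark \ref{examples}). Corollary \ref{zariski} extends the theorem to certain divisors which are not nef. We do not answer the question of Schwede and Smith in full. Our method says nothing about numerical dimension at least two, or about the $F$-regular question.

The following result in positive characteristic takes the place of Kodaira's list. It makes no assumption on the canonical divisor of the fibers.

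\begin{thm}[=Theorem \ref{tame}]\label{intro2}
Let $X$ be a globally $F$-split normal projective variety over an algebraically closed field of characteristic $p>0$, with a fibration onto a curve $C$. Let $Y\to X$ be a projective resolution. Write a fiber of $Y\to C$ as $mP$, where the coefficients of $P$ are coprime integers. Let $E$ be the reduced support of $P$ and $b$ its largest coefficient. If
\[
p\ge \bigl(h^1(Y,\cO_Y)+2\bigr)\,b,
\]
then $\cO_E(P)$ has order exactly $m$ in $\Pic E$.
\end{thm}

The bound does not involve $m$. This matters because, in our application, $Y$ and $P$ come from characteristic zero, while the fibration and $m$ depend on $p$.

We outline the proof of Theorem \ref{intro1}. Starting from a theorem of Lazi\'c, Matsumura, Peternell, Tsakanikas and Xie \cite{LMPTX}, we find on a dlt model a connected effective divisor $D\equiv-(K_X+B)$. Suppose that its log canonical threshold $c$ is less than one. The minimal model program shows that $K_X+B+cD$ is torsion on the reduced preimage $E$ of $D$ in a resolution. Modulo $p$, the splitting gives a second divisor, and so $E$ supports a fiber of a fibration, as in \cite{GT}. By Theorem \ref{intro2}, a multiple of $K_X+B+cD$ \emph{independent of $p$} is then trivial near this fiber. Comparing degrees on the base, we find another fiber whose primitive part has bounded degree. Hence a second divisor exists already in characteristic zero. The same degree comparison shows that the thresholds of the two divisors add up to at least one, and a convex combination of them is the boundary we want.

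Our terminology for the minimal model program is that of \cite{KM}. We write $P_\sigma+N_\sigma$ for Nakayama's divisorial Zariski decomposition \cite[Chapter III]{Na}.

\section{Preliminaries}

\subsection{Pairs of Calabi--Yau type}

A \emph{projective pair} $(X,B)$ consists of a normal projective variety $X$ over an algebraically closed field and an effective $\Q$-divisor $B$ such that $K_X+B$ is $\Q$-Cartier. A \emph{fibration} is a projective morphism $h$ of normal varieties with $h_*\cO=\cO$. The \emph{numerical dimension} $\nu(L)$ of a nef divisor $L$ is the largest $i$ such that $L^i\cdot H^{\dim X-i}\neq0$, where $H$ is ample.

\begin{defi}
A projective pair $(X,B)$ is of \emph{Calabi--Yau type} if there is an effective $\Q$-divisor $D$ such that $K_X+B+D\sim_\Q0$ and $(X,B+D)$ is log canonical.
\end{defi}

In the rest of this subsection the characteristic is zero. If a dlt blow-up of a log canonical pair is of Calabi--Yau type, then so is the pair itself, by pushing $D$ forward. We use the following two theorems. They are proved over $\mathbb C$, and hold over any algebraically closed field of characteristic zero by the Lefschetz principle.

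\begin{thm}[\cite{Go}]\label{gongyo}
If $(S,\Theta)$ is a projective semi-log canonical pair with rational boundary and $K_S+\Theta\equiv0$, then $K_S+\Theta\sim_\Q0$.
\end{thm}

\begin{thm}[{\cite[Theorem G]{LMPTX}}]\label{lmptx}
If $(X,B)$ is a projective klt pair and $-(K_X+B)$ is nef of numerical dimension one, then $-(K_X+B)$ is numerically equivalent to an effective $\R$-divisor.
\end{thm}

The next lemma is a standard form of the minimal model program.

\begin{lem}\label{mmp}
Let $(X,\Gamma)$ be a $\Q$-factorial projective dlt pair, $L$ a nef $\Q$-divisor and $\lambda$ a sufficiently large integer. There is a finite sequence $X\dashrightarrow X'$ of $L$-trivial steps of the $(K_X+\Gamma)$-MMP with the following properties.
\begin{enumerate}[$(1)$]
\item If $K_X+\Gamma+\lambda L$ is not pseudo-effective, then $(X',\Gamma')$ has a Mori fiber space structure $X'\to Z$, and $L'$ is $\Q$-linearly equivalent to a pullback from $Z$.
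\item If $K_X+\Gamma+\lambda L$ is pseudo-effective, then every component of $N_\sigma(K_X+\Gamma+\lambda L)$ is contracted.
\end{enumerate}
Here primes denote pushforwards to $X'$.
\end{lem}

\begin{proof}
Let $sL$ be Cartier and $\lambda>2s\dim X$. A $(K_X+\Gamma+\lambda L)$-negative extremal ray is $(K_X+\Gamma)$-negative, and it is $L$-trivial by the bound on the length of extremal rays. By the contraction theorem, $sL$ remains nef and Cartier after the corresponding step. The same therefore holds at all later steps.

Run the $(K_X+\Gamma+\lambda L)$-MMP with scaling of an ample divisor $H$. For rational $\delta>0$, the divisor $\Gamma+\lambda L+\delta H$ is $\Q$-linearly equivalent to a big klt boundary. By \cite{BCHM}, finitely many steps give a Mori fiber space or a minimal model for $K_X+\Gamma+\lambda L+\delta H$. A minimal model contracts the negative part of this divisor. Taking $\delta$ small gives (1) and (2).
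\end{proof}

\subsection{Globally $F$-split pairs}

\begin{defi}[\cite{SS}]
A projective pair $(X,B)$ in characteristic $p>0$ is \emph{globally sharply $F$-split} if, for some $q=p^e>1$, there is an $\cO_X$-linear map
\[
\phi\colon F^e_*\cO_X(\lceil(q-1)B\rceil)\to\cO_X\quad\text{with}\quad\phi(1)=1.
\]
If this holds for $B=0$, then $X$ is \emph{globally $F$-split}; here $K_X$ need not be $\Q$-Cartier. In that case one can take $e=1$.
\end{defi}

We view $\phi$ as an additive map of the function field to itself satisfying $\phi(f^qg)=f\phi(g)$. By duality, any nonzero map with this property is a rational section of the $(1-q)$-th power of the canonical sheaf. On each normal projective model $V$ of the field it therefore defines a $\Q$-divisor $\Delta_{\phi,V}$, and $(q-1)(K_V+\Delta_{\phi,V})$ is a principal divisor. The divisors $K_V+\Delta_{\phi,V}$ are compatible with pullback by birational morphisms. See \cite[Section 4]{SS} and \cite{DS}.

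Let $T\subset V$ be a prime divisor with coefficient $\delta_T$ in $\Delta_{\phi,V}$, and let $\fm_T=(z)$ be the maximal ideal of $\cO_{V,T}$. At $T$, the map $\phi$ is multiplication by $z^{(q-1)\delta_T}$ followed by a generator of $\operatorname{Hom}(F^e_*\cO_{V,T},\cO_{V,T})$. Hence
\begin{equation}\label{local}
\phi(\fm_T^i)=\fm_T^{\lfloor(i+(q-1)\delta_T)/q\rfloor}\qquad(i\in\Z).
\end{equation}

\begin{lem}\label{divisor}
Let $\phi$ be a splitting of $(X,B)$ as above. Let $\pi\colon Y\to X$ be a projective resolution, and write $K_Y+B_Y=\pi^*(K_X+B)$. Then $\Delta_{\phi,Y}=B_Y+G$ for an effective $\Q$-divisor $G$, and all coefficients of $B_Y+G$ are at most one.
\end{lem}

\begin{proof}
We have $\Delta_{\phi,X}\ge B$, and $G=\pi^*(\Delta_{\phi,X}-B)$. Since $\phi(1)=1$, formula \eqref{local} with $i=0$ shows that the integer $(q-1)\delta_T$ is less than $q$.
\end{proof}

A projective pair $(X,B)$ over a field $k$ of characteristic zero has a model over a finitely generated $\Z$-subalgebra $A\subset k$. For a closed point $\mu\in\Spec A$, we write $(X_{\bar\mu},B_{\bar\mu})$ for the geometric fiber, which is defined over $\overline{\mathbb F}_p$. The pair is of \emph{dense globally sharply $F$-split type} if $(X_{\bar\mu},B_{\bar\mu})$ is globally sharply $F$-split for a dense set of closed points $\mu$. This does not depend on the model, so we may enlarge $A$ whenever necessary; see \cite[Section 2.2]{GT}.

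\subsection{Nef divisors of numerical dimension one}

Let $V$ be a $\Q$-factorial normal projective variety of dimension $n\ge2$, in any characteristic. Fix an ample divisor $H$ and put
\[
\langle D,D'\rangle=D\cdot D'\cdot H^{n-2}.
\]
By the Hodge index theorem, this form is nondegenerate on $N^1(V)_\R$ and has exactly one positive eigenvalue. Let $M$ be a nef $\Q$-divisor with $\nu(M)=1$. By an \emph{$M$-divisor} we mean a nonzero effective $\Q$-divisor which is numerically proportional to $M$. The following facts are well known.

\begin{lem}\label{hodge}
\begin{enumerate}[$(1)$]
\item If an $\R$-divisor $D$ satisfies $\langle D,M\rangle=0$ and $\langle D,D\rangle\ge0$, then $D\equiv aM$ for some $a\in\R$.
\item If $G$ is an $M$-divisor, then $M$ is numerically trivial on each component of $G$, and each connected component of $G$ is an $M$-divisor.
\item Two connected $M$-divisors are disjoint or proportional.
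\item Suppose that the ground field is $\overline{\mathbb F}_p$ and that there are two disjoint $M$-divisors. Then there is a fibration onto a curve whose fibers are $M$-divisors. Every $M$-divisor is a rational combination of its fibers.
\end{enumerate}
Assertions $(2)$ and $(3)$ also hold with real coefficients.
\end{lem}

\begin{proof}
(1) follows from the signature of the form.

In (2), each component $T$ has $\langle T,M\rangle\ge0$, while $\langle G,M\rangle=0$. So the nef divisor $M|_T$ has degree zero and is numerically trivial. A connected component $G_1$ satisfies $\langle G_1,G_1\rangle=\langle G_1,G\rangle=0$, and (1) applies.

For (3), note that a prime divisor $T$ with $\langle T,M\rangle=0$ which meets an $M$-divisor is one of its components. So two connected $M$-divisors $G$ and $G'$ which meet have the same support. Let $t$ be maximal with $G-tG'\ge0$. If this divisor were nonzero, its connected components would be $M$-divisors with strictly smaller support, which is impossible.

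In (4), numerically trivial line bundles are torsion. Suitable multiples of the two divisors therefore span a free pencil, and we take its Stein factorization. The last assertion follows from (2) and (3).
\end{proof}

\section{Frobenius splitting and multiple fibers}

In this section the ground field is algebraically closed of characteristic $p>0$. Let $X$ be a normal projective variety of dimension at least two with a fibration onto a smooth projective curve $C$. Let $\pi\colon Y\to X$ be a projective resolution and $h\colon Y\to C$ the induced fibration. For $x\in C$ we write
\[
h^*x=m_xP_x,
\]
where $P_x$ is \emph{primitive}, meaning that its coefficients are coprime integers.

Every fiber of $h$ has a component which is not $\pi$-exceptional. Also, any splitting $\phi$ of $X$ preserves the subfield $K(C)\subset K(X)$. Indeed, for each open $U\subset C$ it preserves the ring of regular functions on the preimage of $U$ in $X$, and this ring is $\cO_C(U)$.

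Our first statement is a version of the comparison of Das and Schwede \cite{DS} between the divisor of a splitting on the base and the discriminant.

\begin{prop}\label{degree}
Suppose that $(X,B)$ is globally sharply $F$-split, and write $K_Y+B_Y=\pi^*(K_X+B)$. Assume that the fibers of $h$ are numerically equivalent to $-\rho(K_Y+B_Y)$ with $\rho>0$. Put
\[
\gamma_x=\min_{T\subset h^{-1}(x)}\frac{1-\ord_TB_Y}{\ord_Th^*x},
\]
where $T$ runs through the components of the fiber. Then $\gamma_x\le1/m_x$, and for every finite set $\Sigma\subset C$,
\[
\sum_{x\in\Sigma}(1-\gamma_x)+\frac1\rho\le2.
\]
\end{prop}

\begin{proof}
A component which is not $\pi$-exceptional has $\ord_TB_Y\ge0$. This gives $\gamma_x\le1/m_x$.

Let $\phi$ and $G$ be as in Lemma \ref{divisor}. By Lemma \ref{hodge}, we have $G=\sum g_xh^*x$ with $g_x\ge0$ and $\sum g_x=1/\rho$. Let $\psi$ be the restriction of $\phi$ to $K(C)$, and write $\Delta_{\psi,C}=\sum\delta_xx$. Then $\sum\delta_x=-\deg K_C\le2$.

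Fix $x$, and put $i=(q-1)(1-\delta_x)$. By \eqref{local} on $C$, there is $f\in\fm_x^i$ such that $\psi(f)$ is a unit at $x$. Let $T$ be a component of $h^*x$ of multiplicity $m_T$. Then $f\in\fm_T^{m_Ti}$, and $\phi(f)$ is a unit at $T$. By \eqref{local} on $Y$, we get $m_Ti+(q-1)\delta_T\le q-1$. In other words,
\[
m_T(1-\delta_x)\le1-\delta_T=1-\ord_TB_Y-m_Tg_x.
\]
Thus $\delta_x\ge(1-\gamma_x)+g_x$ for all $x$. Both terms on the right are nonnegative, and summing gives the result.
\end{proof}

For the rest of the section, fix $x\in C$ and put
\[
m=m_x,\quad P=P_x,\quad E=P_{\mathrm{red}},\quad Y_0=Y\times_C\Spec\cO_{C,x}.
\]
A rational function whose divisor on $Y_0$ is supported on $E$ belongs to $K(C)$. Hence $P$ has order exactly $m$ in $\Pic Y_0$. The next lemma is classical and needs no splitting (cf.\ \cite{Ra}).

\begin{lem}\label{primetop}
Let $\cL$ be a line bundle on $Y_0$ of finite order prime to $p$. If $\cL|_E$ is trivial, then so is $\cL$. Consequently, if $r$ is the order of $\cO_E(P)$, then $m/r$ is a power of $p$.
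\end{lem}

\begin{proof}
For each $j\ge1$, an iterate of the absolute Frobenius of the scheme $jP$ factors through $E$. So $\cL|_{jP}$ is killed by a power of $p$, and hence is trivial. In particular, $H^0(jP,\cL)\to H^0(E,\cL)$ is surjective for every $j$. These spaces are finite-dimensional, so their inverse limit also surjects onto $H^0(E,\cL)$. By the theorem on formal functions, some section of $\cL$ on $Y_0$ vanishes nowhere on $E$. By properness it vanishes nowhere on $Y_0$.

For the last assertion, write $m=rp^ed$ with $p\nmid d$. Applying the first part to $\cO_{Y_0}(rp^eP)$ gives $d=1$.
\end{proof}

\begin{thm}\label{tame}
Let $b$ be the largest coefficient of $P$. If $X$ is globally $F$-split and $p\ge(h^1(Y,\cO_Y)+2)b$, then $\cO_E(P)$ has order $m$.
\end{thm}

\begin{proof}
Suppose not. By Lemma \ref{primetop}, we have $m=pa$ with $\cO_E(aP)$ trivial. Write $P=\sum b_TT$, and let $t$ be a uniformizer at $x$. Cover $E$ by small open subsets $U_\alpha\subset Y$, and choose equations $w_\alpha$ of $aP$ on $U_\alpha$ such that $w_\alpha/w_\beta$ restricts to $1$ on $E$.

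The functions $u_\alpha=t/w_\alpha^p$ are units, and $u_\alpha/u_\beta=(w_\beta/w_\alpha)^p$ is congruent to $1$ modulo $\cO_Y(-pE)$. Their restrictions to $E$ glue to a nonzero constant, since $E$ is connected and reduced. After rescaling $t$, this constant is $1$. Then $g_\alpha=u_\alpha-1$ vanishes on $E$, and
\begin{equation}\label{glue}
g_\alpha-g_\beta\in\cO_Y(-pE)\quad\text{on }U_\alpha\cap U_\beta.
\end{equation}

\begin{cl}\label{orderone}
Let $T$ be a component of $E$ which is not $\pi$-exceptional. Then $\ord_Tg_\alpha=1$ whenever $U_\alpha$ meets $T$.
\end{cl}

\begin{proof}[Proof of Claim \ref{orderone}]
We drop the index $\alpha$. Let $\phi\colon F_*\cO_X\to\cO_X$ be a splitting. Since $(u-1)^{p-1}=1+u+\dots+u^{p-1}$, we have
\[
\phi(g^{p-1})=\sum_{i=0}^{p-1}w^{-i}\phi(t^i).
\]
Each $\phi(t^i)$ lies in $K(C)$. So the $i$-th term, if it is nonzero, has order along $T$ congruent to $-iab_T$ modulo $pab_T$. These orders are distinct, and the term with $i=0$ equals $1$. Therefore $\ord_T\phi(g^{p-1})\le0$.

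If $g\in\fm_T^2$, then $g^{p-1}\in\fm_T^p$. As $\phi$ preserves $\cO_{Y,T}=\cO_{X,\pi(T)}$, this would give $\phi(g^{p-1})\in\fm_T$, a contradiction.
\end{proof}

\begin{cl}\label{equation}
Near $E$, each $g_\alpha$ is a local equation of $P$.
\end{cl}

\begin{proof}[Proof of Claim \ref{equation}]
For a component $T$ of $E$, put $e_T=\min\{\ord_Tg_\alpha,p\}$, where $U_\alpha$ meets $T$. By \eqref{glue}, this does not depend on $\alpha$. Let $\theta=\min_Te_T/b_T$. Claim \ref{orderone} gives $0<\theta\le1$, so $\theta b_T<p$ for all $T$.

Choose a positive integer $d$ with $d\theta\in\Z$. Then $g_\alpha^d$ is a section of $\cO_Y(-d\theta P)$, and
\[
\ord_T(g_\alpha^d-g_\beta^d)\ge p+(d-1)\theta b_T>d\theta b_T.
\]
So the $g_\alpha^d$ glue to a section of $\cO_E(-d\theta P)$. This section is nonzero on a component attaining the minimum $\theta$. The line bundle is torsion, so a power of the section is a nonzero constant. The section thus vanishes nowhere, and $\operatorname{div}g_\alpha=\theta P$ near $E$. Since $P$ is primitive, $\theta$ is an integer, and hence $\theta=1$.
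\end{proof}

We finish with the usual count of principal parts (cf.\ \cite{To}). Shrink the $U_\alpha$ so that Claim \ref{equation} holds on them, and put $\ell=h^1(Y,\cO_Y)+1$. For $1\le i\le\ell$, \eqref{glue} gives
\[
\ord_T(g_\alpha^{-i}-g_\beta^{-i})\ge p-(i+1)b_T\ge0.
\]
Hence the $g_\alpha^{-i}$ define $\ell$ linearly independent global sections of $\cO_Y(\ell P)/\cO_Y$. A nonzero combination of them maps to zero in $H^1(Y,\cO_Y)$, and so lifts to a nonconstant function in $H^0(Y,\cO_Y(\ell P))$. This function belongs to $K(C)$, so its polar divisor is at least $mP$. Thus $m\le\ell<p$, contradicting $m=pa$.
\end{proof}

\begin{eg}
Some bound on $p$ is necessary. Let $p=2$, and let $\tau$ be a point of order two on an ordinary elliptic curve $J$. Let $X=Y$ be the quotient of $J\times\mathbb P^1$ by the free involution $(y,z)\mapsto(y+\tau,1/z)$. The product of the splitting of $J$ with the toric splitting of $\mathbb P^1$ is invariant, so $X$ is globally $F$-split. For the fibration induced by the second projection, the fiber at $z=1$ is $2E$, where $E=J/\langle\tau\rangle$ has trivial normal bundle. Here $b=h^1(Y,\cO_Y)=1$, so Theorem \ref{tame} requires $p\ge3$.
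\end{eg}

\section{Anti-canonical divisors of numerical dimension one}

In this section the characteristic is zero, and Frobenius plays no role. Let $(X,B)$ be a $\Q$-factorial projective dlt pair of dimension $n$, and assume that $L=-(K_X+B)$ is nef with $\nu(L)=1$. We first extend Theorem \ref{lmptx} to this setting.

\begin{prop}\label{nonvanishing}
There is an effective $\Q$-divisor $D\equiv L$.
\end{prop}

\begin{proof}
It suffices to find an effective $\R$-divisor, because on a fixed support the condition $D\equiv L$ is a rational linear system. We use induction on $n$, the case $n=1$ being clear. By Theorem \ref{lmptx}, we may assume that $\lfloor B\rfloor$ has a component $S$. Take $\Gamma=B-S$ and $\lambda$ as in Lemma \ref{mmp}, so that
\[
K_X+\Gamma+\lambda L=(\lambda-1)L-S.
\]

Suppose first that this divisor is pseudo-effective. We argue as in \cite{LP}. Write $(\lambda-1)L=S+N_\sigma+P_\sigma$. The three terms pair nonnegatively with $L$, and $\langle L,L\rangle=0$. So $\langle P_\sigma,L\rangle=0$. Since $P_\sigma$ is a limit of movable classes, we also have $\langle P_\sigma,P_\sigma\rangle\ge0$. By Lemma \ref{hodge} (1), $P_\sigma$ is numerically proportional to $L$. The same is then true of the nonzero effective divisor $S+N_\sigma$, and we are done.

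Otherwise, Lemma \ref{mmp} gives a Mori fiber space $f\colon X'\to Z$ with $L'\sim_\Q f^*L_Z$. Here $Z$ is $\Q$-factorial and $L_Z\not\equiv0$. The transform $S'$ of $S$ is positive on the contracted ray, so it dominates $Z$. Take a resolution $W$ of $S$ which dominates both $S'$ and a $\Q$-factorial dlt blow-up of $(S,\operatorname{Diff}_S(B-S))$. Let $g\colon W\to Z$ be the induced morphism. The pullback of $L$ to $W$ is numerically equivalent to $g^*L_Z$, so $\nu(L|_S)=1$. By adjunction and induction, there is an effective $\Q$-divisor $G\equiv g^*L_Z$.

Cutting $W$ by general very ample divisors, we may assume that $g$ is generically finite. By the projection formula, $g_*G-(\deg g)L_Z$ has zero intersection with every product of $\dim Z-1$ Cartier divisors. It is therefore numerically trivial, by the Hodge index theorem if $\dim Z\ge2$ and trivially if $Z$ is a curve. Thus $L'$ is numerically equivalent to an effective divisor. So is $L$, since $L$ and $L'$ have the same pullback to a common resolution.
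\end{proof}

From now on let $n\ge2$. For an effective $\Q$-divisor $D\equiv L$, put
\[
c(D)=\max\{t\ge0\mid(X,B+tD)\text{ is log canonical}\}.
\]
This is a rational number, possibly zero. If $\pi\colon Y\to X$ is a log resolution of $(X,B+D)$ and $K_Y+B_Y=\pi^*(K_X+B)$, then
\begin{equation}\label{lct}
c(D)=\min_{T\subset\Supp\pi^*D}\frac{1-\ord_TB_Y}{\ord_T\pi^*D}.
\end{equation}

In the next proof we pass to a model on which $D$ is supported in the reduced boundary. This device comes from the proof of abundance for threefolds; see \cite{Ka}.

\begin{prop}\label{torsion}
Let $D\equiv L$ be a connected effective $\Q$-divisor, and put $c=c(D)$. There are a log resolution $\pi\colon Y\to X$ of $(X,B+D)$ and a positive integer $s$ such that $s\pi^*(K_X+B+cD)$ is Cartier and its line bundle is trivial on $E=(\pi^*D)_{\mathrm{red}}$.
\end{prop}

\begin{proof}
Take a $\Q$-factorial dlt blow-up $(X_1,\Theta_1)$ of $(X,B+cD)$ on which a divisor attaining the minimum in \eqref{lct} appears. Let $L_1$ and $D_1$ be the pullbacks of $L$ and $D$. Write $D_1=S+F$, where $S$ is the part supported on $\lfloor\Theta_1\rfloor$. By construction $S\ne0$. For small rational $\epsilon>0$, put $\Gamma=\Theta_1-\epsilon S$. Then $(X_1,\Gamma)$ is dlt, and for $\lambda\gg0$ we have
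\[
K_{X_1}+\Gamma+\lambda L_1\equiv\lambda'L_1+\epsilon F,
\qquad\lambda'=\lambda-1+c-\epsilon>0.
\]

We claim that the negative part of this divisor is $\epsilon F$. Since $L_1$ is nef, the positive part has the form $\lambda'L_1+F'$ with $0\le F'\le\epsilon F$. It is a limit of movable classes and $\langle F',L_1\rangle=0$, so $\langle F',F'\rangle\ge0$. Hence $F'$ is numerically proportional to $L_1$. Its support is properly contained in that of the connected divisor $D_1$. Lemma \ref{hodge} now gives $F'=0$, as claimed.

By Lemma \ref{mmp}, a sequence $X_1\dashrightarrow X_2$ of $L_1$-trivial steps contracts $F$. Both $D_1$ and $K_{X_1}+\Theta_1$ are numerically proportional to $L_1$. By the negativity lemma, they have the same pullbacks to a common resolution as their transforms $D_2$ and $K_{X_2}+\Theta_2$. In particular, $(X_2,\Theta_2)$ is log canonical. Moreover, $X_2$ is $\Q$-factorial and klt, and $S_2=(D_2)_{\mathrm{red}}$ is contained in $\lfloor\Theta_2\rfloor$.

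The divisor $S_2$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM}. By adjunction \cite[Section 4.1]{Ko}, the restriction $(K_{X_2}+\Theta_2)|_{S_2}$ is therefore the log canonical divisor of a semi-log canonical pair. It is numerically trivial by Lemma \ref{hodge} (2), and so it is torsion by Theorem \ref{gongyo}. Take for $Y$ a log resolution which also dominates $X_2$. Then $E$ maps to $S_2$, and $\pi^*(K_X+B+cD)$ is the pullback of $K_{X_2}+\Theta_2$. This proves the assertion.
\end{proof}

\section{Main results}

\begin{thm}\label{main}
Let $(X,B)$ be a projective pair over an algebraically closed field $k$ of characteristic zero. Assume that $L=-(K_X+B)$ is nef with $\nu(L)\le1$, and that $(X,B)$ is not of Calabi--Yau type. Then it has a model over a finitely generated $\Z$-subalgebra $A\subset k$ such that $(X_{\bar\mu},B_{\bar\mu})$ is not globally sharply $F$-split for any closed point $\mu\in\Spec A$.
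\end{thm}

\begin{proof}
If $(X,B)$ is not log canonical, apply Lemma \ref{divisor} to the reductions of a log resolution. So assume that $(X,B)$ is log canonical. It is of Calabi--Yau type if $\nu(L)=0$, by Theorem \ref{gongyo}, and also if $X$ is a curve. Hence $\nu(L)=1$ and $n=\dim X\ge2$.

Let $(\widetilde X,\widetilde B)$ be a $\Q$-factorial dlt blow-up, and let $\widetilde L$ be the pullback of $L$. By Theorem \ref{gongyo}, our assumption implies the following.
\begin{equation}\label{nocomplement}
\parbox{0.8\textwidth}{There is no effective $\Q$-divisor $\Lambda\equiv\widetilde L$ such that $(\widetilde X,\widetilde B+\Lambda)$ is log canonical.}
\end{equation}
By Proposition \ref{nonvanishing} and Lemma \ref{hodge} (2), there is a connected effective $\Q$-divisor $D\equiv\widetilde L$. By \eqref{nocomplement}, its threshold $c=c(D)$ is less than one.

We distinguish two cases. In each we choose a log resolution $Y\to\widetilde X$, and write $M$, $D_Y$ and $K_Y+B_Y$ for the pullbacks of $L$, $D$ and $K_X+B$. We take a model of $Y\to X$ and of the finitely many divisors involved, with $Y_A$ smooth and projective over $A$. After enlarging $A$, reduction preserves their components, coefficients, connectedness, disjointness and intersection numbers, as well as the stated numerical equivalences.

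In particular, $M_{\bar\mu}$ is numerically equivalent to the effective divisor $D_{Y,\bar\mu}$ and is numerically trivial on its components. So $M_{\bar\mu}$ is nef of numerical dimension one. Any fibration of $Y_{\bar\mu}$ onto a curve whose fibers are $M_{\bar\mu}$-divisors contracts all curves contracted by $Y_{\bar\mu}\to X_{\bar\mu}$. It therefore factors through $X_{\bar\mu}$, and Section 3 applies to it.

\medskip
\noindent\emph{Case 1. There is a connected effective $\Q$-divisor $D'\equiv\widetilde L$ disjoint from $D$.}

Put $c'=c(D')$. If $c+c'\ge1$, then $\Lambda=cD+(1-c)D'$ violates \eqref{nocomplement}. So $c+c'<1$. Choose $Y$ to be a log resolution of $(\widetilde X,\widetilde B+D+D')$.

Suppose that $(X_{\bar\mu},B_{\bar\mu})$ is globally sharply $F$-split. By Lemma \ref{hodge} (4), there is a fibration $h\colon Y_{\bar\mu}\to C$ whose fibers are numerically equivalent to $\rho M_{\bar\mu}$ for some $\rho>0$. There are distinct points $x,x'\in C$ with $h^*x=\rho D_{Y,\bar\mu}$ and $h^*x'=\rho D'_{Y,\bar\mu}$. By \eqref{lct}, we have $\gamma_x=c/\rho$ and $\gamma_{x'}=c'/\rho$. Proposition \ref{degree} gives
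\[
\Bigl(1-\frac c\rho\Bigr)+\Bigl(1-\frac{c'}\rho\Bigr)+\frac1\rho\le2.
\]
Thus $c+c'\ge1$, a contradiction.

\medskip
\noindent\emph{Case 2. There is no such $D'$.}

Choose $Y$, $E$ and $s$ as in Proposition \ref{torsion}. We may assume that $sB_Y$ and $scD_Y$ are integral. Let $P$ be the primitive divisor proportional to $D_Y$, and put
\[
Q=-s(K_Y+B_Y+cD_Y).
\]
Then $\cO_E(Q)$ is trivial. Since $c<1$, we have
\begin{equation}\label{positive}
Q\equiv s(1-c)M\equiv aP\quad\text{for some rational }a>0.
\end{equation}
Put $R=\max\{a,6\}$. We enlarge $A$ so that the triviality of $\cO_E(Q)$ and the number $h^1(Y,\cO_Y)$ are preserved by reduction. We also arrange that every residue characteristic satisfies the bound of Theorem \ref{tame} for $P$.

\begin{cl}\label{bounded}
After a further localization of $A$, no $Y_{\bar\mu}$ carries an effective integral divisor $V$ which is disjoint from $E_{\bar\mu}$ and satisfies $V\equiv tP_{\bar\mu}$ with $0<t\le R$.
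\end{cl}

\begin{proof}[Proof of Claim \ref{bounded}]
Fix a relatively ample line bundle on $Y_A$. The degree of $V$ is an integer, so $t$ belongs to a finite set independent of $\mu$. By the Riemann--Roch theorem, $t$ determines the Hilbert polynomial of $V$. Relative effective Cartier divisors on $Y_A$ with one of these Hilbert polynomials are parametrized by a scheme of finite type over $A$. Let $\mathcal H$ be the open subscheme on which $V$ is disjoint from $E$ and $\langle V,V\rangle=0$.

By Lemma \ref{hodge}, a $k$-point of the generic fiber of $\mathcal H$ would give a connected $M$-divisor on $Y$ disjoint from $E$. By the negativity lemma, this divisor is the pullback of its pushforward to the $\Q$-factorial variety $\widetilde X$. That would put us in Case 1. So the generic fiber of $\mathcal H$ is empty, and $\mathcal H$ is empty over a dense open subset of $\Spec A$.
\end{proof}

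Suppose now that $(X_{\bar\mu},B_{\bar\mu})$ is globally sharply $F$-split. We work on this fiber and drop the subscript $\bar\mu$. Lemma \ref{divisor} gives a power $q$ of $p$ and an effective $\Q$-divisor $G\equiv M$ with
\begin{equation}\label{principal}
(q-1)(K_Y+B_Y+G)\sim0.
\end{equation}
All coefficients of $B_Y+G$ are at most one. On the other hand, $B_Y+D_Y$ has a coefficient greater than one, by \eqref{lct} and $c<1$. So $G\ne D_Y$. By Lemma \ref{hodge} (3), some connected component of $G$ is disjoint from $E$.

Lemma \ref{hodge} (4) now gives a fibration $h\colon Y\to C$ such that $G$ is a rational combination of fibers and $h^*x_0=m_0P$ for some $x_0\in C$. We keep the notation $h^*x=m_xP_x$ of Section 3. For $x\ne x_0$, the divisor $P_x$ is disjoint from $E$ and numerically equivalent to $(m_0/m_x)P$. Claim \ref{bounded} therefore gives
\begin{equation}\label{large}
m_0/m_x>R\quad\text{for all }x\ne x_0.
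\end{equation}

\begin{cl}\label{vertical}
There are integers $n_x$, almost all zero, such that $Q\sim\sum_{x\ne x_0}n_xP_x$.
\end{cl}

\begin{proof}[Proof of Claim \ref{vertical}]
Let $Y_0=Y\times_C\Spec\cO_{C,x_0}$. By \eqref{principal},
\[
(q-1)Q\sim(q-1)s(G-cD_Y).
\]
The right-hand side is an integral divisor, and on $Y_0$ it is a rational multiple of $P$. So there it equals $jP$ for an integer $j$. Since $\cO_E(Q)$ is trivial, so is $\cO_E(jP)$. By Theorem \ref{tame}, $m_0$ divides $j$. Hence $(q-1)Q$ is trivial on $Y_0$. As $p$ does not divide $q-1$, Lemma \ref{primetop} shows that $Q$ itself is trivial on $Y_0$.

It follows that $Q\sim\sum_{x\ne x_0}V_x$, where $V_x$ is an integral divisor supported in $h^{-1}(x)$. By \eqref{positive}, we have $\langle V_x,V_x\rangle=\langle V_x,Q\rangle=0$, so $V_x$ is numerically proportional to $M$. Adding a large multiple of $h^*x$ to $V_x$ gives a connected $M$-divisor. By Lemma \ref{hodge} (3), $V_x$ is thus a multiple of $P_x$. The multiple is an integer because $P_x$ is primitive.
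\end{proof}

By \eqref{large}, we have $m_0>6$. Proposition \ref{degree} then gives
\[
\sum_{x\ne x_0}\Bigl(1-\frac1{m_x}\Bigr)<1+\frac1{m_0}<\frac76.
\]
So away from $x_0$ there is either at most one multiple fiber, or there are exactly two and both have multiplicity two. In either case there is a point $x_1\ne x_0$ such that $m_x$ divides $m_{x_1}$ for all $x\ne x_0$.

By Claim \ref{vertical} and \eqref{positive},
\[
a=\sum_{x\ne x_0}n_x\frac{m_0}{m_x}.
\]
So the positive number $a$ is an integer multiple of $m_0/m_{x_1}$. By \eqref{large},
\[
a\ge m_0/m_{x_1}>R\ge a.
\]
This contradiction completes the proof.
\end{proof}

Nefness can be relaxed when there is a Zariski decomposition like the one on a surface. The reduction step below follows the idea of \cite[Proposition 4.3]{GT}.

\begin{cor}\label{zariski}
Let $(X,B)$ be a $\Q$-factorial projective pair of dense globally sharply $F$-split type, with $\dim X\ge2$. Suppose that $-(K_X+B)=L+N$ for $\Q$-divisors $L$ and $N$ such that:
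\begin{enumerate}[$(1)$]
\item $L$ is nef with $\nu(L)\le1$;
\item $N$ is effective, its components $N_i$ satisfy $\langle L,N_i\rangle=0$, and the matrix $(\langle N_i,N_j\rangle)$ is negative definite.
\end{enumerate}
Then $(X,B)$ is of Calabi--Yau type.
\end{cor}

\begin{proof}
Choose a model on whose fibers the $N_i$ remain distinct $\Q$-Cartier prime divisors, with the same intersection numbers. On a fiber with a splitting $\phi$, write
\[
\Delta_{\phi,X}-B-N=G'-N',
\]
where $G'$ and $N'$ are effective and have no common component. Then $N'\le N$ and $L\equiv G'-N'$. Hence $\langle N',N'\rangle=\langle N',G'\rangle\ge0$, and so $N'=0$. Thus $\Delta_{\phi,X}\ge B+N$, which shows that $(X,B+N)$ is of dense globally sharply $F$-split type. By Theorem \ref{main}, it is of Calabi--Yau type, and therefore so is $(X,B)$.
\end{proof}

For a smooth surface of dense globally $F$-split type, $-K_X$ is pseudo-effective \cite[Section 4]{GT}. If it is not big, its Zariski decomposition satisfies (1) and (2). So the corollary recovers this case of the theorem of Gongyo and Takagi.

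\begin{rem}\label{examples}
Let $Z$ be an abelian variety of dimension $n-2$.

Let $S$ be the projectivization of the nonsplit extension of $\cO$ by $\cO$ on an elliptic curve, or the blow-up of $\mathbb P^2_{\mathbb C}$ at nine very general points of a cuspidal cubic (see the last remark of \cite{GT}). The only effective $\Q$-divisor numerically equivalent to $-K_S$ is twice a section in the first case, and the cuspidal curve in the second. So $S$ is not of Calabi--Yau type. Neither is $S\times Z$, as one sees by restricting a boundary to a general copy of $S$. Its anti-canonical divisor is nef of numerical dimension one. Thus Theorem \ref{intro1} fails without the splitting hypothesis in every dimension $n\ge2$.

Now let $S$ be the blow-up of nine very general points of a nodal cubic, and let $Z$ be a power of an elliptic curve. Then $S\times Z$ is of dense globally $F$-split type. Its anti-canonical divisor is nef of numerical dimension one and has Iitaka dimension zero, so it is not semi-ample.
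\end{rem}

\end{document}
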